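\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title[Gamma factors and the sign of periods]{Godement--Jacquet gamma factors and the sign of periods of irreducible representations of $\GL_n(\mathbb{F}_q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

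\begin{abstract}
Let $k$ be a finite field of characteristic $p$, and $R$ an algebraically closed field of characteristic $\ell\neq p$. For odd $p$, Kurinczuk, Matringe and S\'echerre identified the Godement--Jacquet gamma factor of a distinguished cuspidal $R$-representation of $\GL_n(k)$ with the sign of its period. We consider all irreducible representations and all $p$. For Galois and twisted linear periods, the sign is always a normalized gamma factor $\eps$, and the identity extends to families. Linear periods form a space whose dimension $d$ may exceed one. We show that the normalizer acts on it with $\lceil d/2\rceil$ eigenvalues $\eps$ and $\lfloor d/2\rfloor$ eigenvalues $-\eps$, for every irreducible representation, if and only if $n$ is below an explicit bound. This bound is infinite when $\ell=0$. When it is finite, there are representations with the same cuspidal support, each with a unique linear period, and with opposite signs.
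\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
The normalizer of a symmetric subgroup $H$ acts on the \emph{periods} of a representation, that is, on its $H$-invariant linear forms. For inner involutions of general linear groups over local fields of characteristic zero, this action is expressed by a root number in \cite{ALMSY}, which extends results of Prasad and of Lapid--Mao. That theorem concerns representations with generic transfer. Here we study the finite field problem for arbitrary irreducible representations.

\subsection{Finite field gamma factors}
Let $k$ be a finite field with $q$ elements and characteristic $p$, and put $G=G_n=\GL_n(k)$. Throughout, $R$ is a commutative $\mathbb{Z}[\mu_p,1/p]$-algebra with a fixed square root $q^{1/2}$, and $\psi:k\to R^\times$ comes from a non-trivial $\mu_p$-valued character. Put $\Psi=\psi\circ\tr$ and consider the central element
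\[
\Gamma_n=q^{-n^2/2}\sum_{g\in G}\Psi(g)\,g\in R[G].
\]
Suppose that $R$ is an algebraically closed field and that $\pi$ is irreducible. Then $\Gamma_n$ acts on $\pi^\vee$ by a scalar $\gamma(\pi,\psi)$, the Godement--Jacquet gamma factor of \cite{Kondo,Mac,KMS}. Let $c(\pi)$ be the multiplicity of the trivial character $\one$ of $G_1$ in the cuspidal support of $\pi$ (not the supercuspidal support). We set
\[
\eps(\pi,\psi)=(-q^{1/2})^{c(\pi)}\gamma(\pi,\psi).
\]

\subsection{Gamma factors of distinguished representations}\label{models}
We consider three subgroups $H=H_n$ of $G$, each with an element $w=w_n$ normalizing $H$ and such that $w^2\in H$.
\begin{itemize}
\item \emph{The Galois model.} Here $k/k_0$ is quadratic, $H=\GL_n(k_0)$, and $w$ is a non-zero scalar of trace zero. We take $q^{1/2}=|k_0|$ and $\psi=\psi_0\circ\tr_{k/k_0}$.
\item \emph{The linear and twisted linear models.} Here $n=2m$ and $H=\GL_m(E)$, where $E$ is respectively $k\times k$ or the quadratic extension of $k$. The element $w$ is coordinatewise conjugation on $k^n=E^m$. We call these the \emph{inner} cases.
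\end{itemize}
Thus $w$ acts on $\Hom_H(\pi,R)=(\pi^\vee)^H$ with square one.

Answering a question of Jo \cite{Jo}, Kurinczuk, Matringe and S\'echerre proved that $w$ acts by $\gamma(\pi,\psi)$ when $\pi$ is irreducible cuspidal, $n\geq2$ and $p$ is odd \cite[Theorem 1.1]{KMS}. They apply this to $p$-adic groups in \cite{KMS2}. They also compute $\gamma(\pi,\psi)$ for non-cuspidal distinguished representations \cite[\S8]{KMS}. In the Galois case, where $w$ is central, that computation determines the relation with $w$. In the inner cases the relation is not addressed there. For complex representations, the dimension of $\Hom_H(\pi,\mathbb{C})$ was computed by Henderson \cite{Hen} for odd $q$, and by Bannai--Tanaka \cite{BT} for the twisted linear model and all $q$. Linear periods are not unique in general. For instance, $w$ has both eigenvalues on the periods of the Steinberg representation of $G_2$.

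\subsection{Main results}
Let $R$ be an algebraically closed field of characteristic $\ell\neq p$, and write $[r]=1+q+\dots+q^{r-1}\in R$. If $\ell>0$, let $e\geq2$ be the least integer with $[e]=0$. Put $n_0=\infty$ if $\ell\in\{0,2\}$, and otherwise
\[
n_0=\begin{cases}6&\text{if }e=2,\\ e&\text{if $e\geq4$ is even},\\ 2e&\text{if $e$ is odd}.\end{cases}
\]

\begin{theo}\label{main}
Let $p$ be arbitrary, and let $\pi$ be an irreducible $R$-representation of $G_n$ with $d=\dim\Hom_H(\pi,R)\geq1$. Then $\eps=\eps(\pi,\psi)$ is $\pm1$, and the following hold.
\begin{enumerate}
\item (Galois and twisted linear distinction) The element $w$ acts on $\Hom_H(\pi,R)$ by $\eps$.
\item (Linear distinction) If $c(\pi)=0$, then $d=1$ and $w$ acts by $\eps$. More generally, if $c(\pi)<n_0$, the characteristic polynomial of $w$ on $\Hom_H(\pi,R)$ is
\[
(X-\eps)^{\lceil d/2\rceil}(X+\eps)^{\lfloor d/2\rfloor}.
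\]
\item (Sharpness) In the linear case, for every even $n\geq n_0$, there is such a $\pi$ with $c(\pi)=n_0$ and $d=1$ for which $w$ acts by $-\eps$.
\end{enumerate}
\end{theo}

In particular, the formula in (2) holds for all irreducible representations of $G_n$ if and only if $n<n_0$. For $n=n_0$, the representation in (3) has the cuspidal support of the trivial representation, and the opposite sign. So no other normalization of the gamma factor, and no other invariant of the cuspidal support, can repair the formula. When $c(\pi)\geq n_0$, Corollary \ref{reduction} still reduces the action of $w$ on linear periods to the case $c(\pi)=n$, but we do not compute it in general.

Part (1) comes from an identity over arbitrary rings, which needs neither irreducibility nor multiplicity one. Write $\times$ for parabolic induction, put $\Ii_c=\one\times\dots\times\one$ ($c$ factors), and let $Q_r\subseteq G_r$ be the group of matrices which agree with the identity outside the first row.

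\begin{theo}\label{families}
Let $R$ be any ring as in \S1.2. Let $\pi_0$ be a representation of $G_{n-c}$ such that $\Hom_{Q_{n-c}}(\pi_0,R)=0$ if $c<n$, and let $\pi$ be a quotient of $\Ii_c\times\pi_0$. In the linear case, assume that $c=0$. Then
\[
w\Lambda=(-q^{1/2})^c\,\Gamma_n\Lambda\qquad\text{for all }\Lambda\in\Hom_H(\pi,R).
\]
\end{theo}

\subsection{Sources of the method}
Section \ref{poisson} reworks the Poisson summation argument of \cite[\S3]{KMS}, whose authors trace it to Deligne, Hakim and Ok. It turns out to need only the absence of $Q_n$-fixed vectors. In Section \ref{mult} we separate the trivial character from the rest of the cuspidal support by Mackey theory. In Section \ref{linear} we compare the two inner models, by a form of Shintani's norm correspondence \cite{Shin} and by the Hecke modules of Lusztig--Vogan \cite{LV} in the clan notation of Matsuki--\=Oshima \cite{MO}. We prove what we need of these, so as to include $p=2$. The counterexamples of Section \ref{sharp} are two of James' unipotent modules \cite{JamesBook}. We also use the link between linear and Shalika periods, familiar over local fields \cite{JR}; see \cite{SW} for complex Shalika models over finite fields.

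\section{Gamma factors and the cuspidal support}

We write $V=k^n$, $B_n$ for the upper triangular Borel subgroup, and $N_n$ for its unipotent radical. We realize $\Ind Y$, for a module $Y$ over a standard Levi subgroup, as a space of $Y$-valued functions on $G$. The group $G_0$ is trivial and $\Gamma_0=1$.

\subsection{Multiplicativity}
The following is an operator form of \cite[\S4]{KMS}.

\begin{lemm}\label{gammamult}
Let $n=a+b$, let $Y$ be an $R[G_a\times G_b]$-module, and let $f\in\Ind Y$. Then $(\Gamma_nf)(g)=(\Gamma_a\otimes\Gamma_b)f(g)$ for all $g\in G$. In particular, $\Gamma_c$ acts on $\Ii_c$ by $(-q^{-1/2})^c$.
\end{lemm}

\begin{proof}
As $\Gamma_n$ is central, we may take $g=1$. Let $P$ be the parabolic subgroup and $N$ its unipotent radical. The function $f$ is left $N$-invariant, and $\sum_{u\in N}\Psi(ux)=0$ for $x\notin P$. Hence
\[
\sum_{x\in G}\Psi(x)f(x)=q^{ab}\sum_{x_1\in G_a,\;x_2\in G_b}\Psi(x_1)\Psi(x_2)\,(x_1,x_2)f(1).
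\]
It remains to note that $n^2-2ab=a^2+b^2$, and that $\Gamma_1$ acts on $\one$ by $-q^{-1/2}$.
\end{proof}

\subsection{Clean representations}
For a line $L\subseteq V$, put $Q_L=\{g\in G\mid (g-1)V\subseteq L\}$. These groups are the conjugates of $Q_n$.

\begin{defi}
An $R[G_n]$-module $W$ is \emph{clean} if $n=0$ or $W^{Q_n}=0$.
\end{defi}

Over an algebraically closed field we use two standard facts. Parabolic induction does not depend on the choice of the parabolic subgroup \cite{HL}. An irreducible representation has a unique cuspidal support, and is both a quotient and a subrepresentation of the product of its members, taken in any order (see \cite{MS}). The next lemma is also well known.

\begin{lemm}\label{factor}
Let $R$ be an algebraically closed field.
\begin{enumerate}
\item An irreducible $\pi$ is clean if and only if $c(\pi)=0$. In that case $\pi^\vee$ is clean.
\item The irreducible representations $\pi$ of $G_n$ with $c(\pi)=c$ are the products $\pi_1\times\pi_0$, with $\pi_1$ an irreducible quotient of $\Ii_c$ and $\pi_0$ irreducible and clean.
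\end{enumerate}
\end{lemm}

\begin{proof}
Part (1) follows from $\Hom_G(\one\times\pi',\pi)=\Hom_{G_{n-1}}(\pi',\pi^{Q_n})$ and $c(\pi^\vee)=c(\pi)$.

If $c(\pi)=c$, then $\pi$ is a quotient of $\Ii_c\times\Pi_0$, where $\Pi_0$ is a product of cuspidal representations other than $\one$. So it is a quotient of $\pi_1\times\pi_0$, for some composition factors $\pi_1$ of $\Ii_c$ and $\pi_0$ of $\Pi_0$. The Jacquet module of $\Pi_0$ of type $(1,n-c-1)$ involves only non-trivial characters of $G_1$. Thus $\pi_0$ is clean, and $c(\pi_1)=c$.

It remains to prove that such a product $\Pi=\pi_1\times\pi_0$ is irreducible. In Mackey's formula for $\End_G(\Pi)$, a non-identity double coset gives maps which are equivariant for some $G_r$ with $r>0$. Their source is built from a Jacquet module of $\pi_1$, and is generated by $B_r$-fixed vectors. Their target is built from a Jacquet module of $\pi_0$, and has no such vector, as $\pi_0$ is clean. Hence $\End_G(\Pi)=R$. The duality $\sigma\mapsto(g\mapsto\sigma^\vee({}^tg^{-1}))$ fixes irreducible representations, by Brauer characters, and it fixes $\Pi$, by \cite{HL}. So an irreducible quotient of $\Pi$ also embeds in $\Pi$. The resulting endomorphism is a non-zero scalar, and $\Pi$ is irreducible.
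\end{proof}

\section{The sign of periods of clean representations}\label{poisson}

In this section and the next, $R$ is any ring as in \S1.2, unless otherwise stated.

\subsection{The three models}
We describe $H$ as a centralizer. In the Galois case, let $\theta$ be coordinatewise conjugation on $V$. In the inner cases, let $\theta\in E\smallsetminus k$, acting on $V=E^m$, and let $\bar\theta$ be its conjugate. In the linear case we take $\theta=(1,0)$, and call its eigenspaces $V^+$ and $V^-$. Let $\Hh$ be the ring of $k$-linear endomorphisms commuting with $\theta$. Then $H=\Hh\cap G$ and $|\Hh|=q^{n^2/2}$. Moreover
\begin{equation}\label{perp}
\{x\in\End_k(V)\mid\Psi(x\Hh)=1\}=w\Hh .
\end{equation}
By counting, it suffices to see that $\Psi$ is trivial on $w\Hh$. This is clear in the Galois case. In the inner cases, $\theta-\bar\theta$ is invertible, and any $x\in w\Hh$ is the commutator $[\theta,(\theta-\bar\theta)^{-1}x]$.

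In the inner cases we identify $E^m$ with $k^n$ by using the same basis of $E$ in each coordinate. Then, in all cases, $w_n=\diag(w_c,w_{n-c})$ and $H_c\times H_{n-c}\subseteq H_n$, provided $c$ is even in the inner cases.

\subsection{Poisson summation}

\begin{prop}\label{cleansign}
If $W$ is clean, then $\Gamma_nv=wv$ for all $v\in W^H$.
\end{prop}

\begin{proof}
For $a\in\Hh$, put $H_a=\{h\in H\mid ha=a\}$ and
\[
v_a=\sum_{x\in G/H}\ \sum_{b\in Ha}\Psi(xb)\,xv=\sum_{y\in G/H_a}\Psi(ya)\,yv .
\]
Suppose that $a$ is singular, and let $L$ be a line in its kernel. For $s\in Q_L$ we have $as^{-1}=a$, so
\[
sv_a=\sum_{y\in G/H_a}\Psi(s^{-1}ya)\,yv=\sum_{y\in G/H_a}\Psi(yas^{-1})\,yv=v_a.
\]
Since $W$ is clean, $v_a=0$. The invertible elements of $\Hh$ form one orbit, and $v_1=|\Hh|\,\Gamma_nv$. Summing over the orbits of $H$ in $\Hh$ and using \eqref{perp}, we find
\[
|\Hh|\,\Gamma_nv=\sum_{x\in G/H}\Big(\sum_{b\in\Hh}\Psi(xb)\Big)xv=|\Hh|\,wv.\qedhere
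\]
\end{proof}

\subsection{Linear and Shalika periods}
For $n=2m$, the Shalika subgroup $S$ consists of the matrices $\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)\diag(g,g)$, and carries the character $\psi_S=\psi(\tr x)$.

\begin{lemm}\label{shalika}
Let $W$ be clean and $n=a+b$. If $a\neq b$, then $W^{G_a\times G_b}=0$. If $a=b$, then $W^{G_a\times G_b}$ embeds in the $\psi_S$-eigenspace $W^{S,\psi_S}$.
\end{lemm}

\begin{proof}
We may assume $a\geq b$. Write $V=k^a\oplus k^b$ and $N=1+\Hom(k^b,k^a)$. Decompose an invariant vector as $v=\sum_yv_y$, where $y\in\Hom(k^a,k^b)$ and $1+x\in N$ acts on $v_y$ by $\psi(\tr xy)$. Then $hv_y=v_{hyh^{-1}}$ for $h\in G_a\times G_b$.

Suppose that $\ker y$ contains a line $L$. We have $Q_L=(Q_L\cap N)(Q_L\cap G_a)$. The character attached to $y$ is trivial on the first factor, and the second factor fixes $y$. So $Q_L$ fixes $v_y$, and $v_y=0$. If $a>b$, this applies to every $y$. If $a=b$, the invertible $y$ form one orbit, so $v$ is determined by $v_1\in W^{S,\psi_S}$.
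\end{proof}

\section{Multiplicativity of periods and the twisted linear model}\label{mult}

\subsection{Orbits of flags}
For $u\in V$ and a $k$-linear form $\lambda$ on $V$, put
\[
A_{u,\lambda}(x)=\lambda(x)\,\theta u+\lambda^\theta(x)\,u,\qquad
\lambda^\theta(x)=\begin{cases}\overline{\lambda(\theta x)}&\text{(Galois case)},\\ -\lambda(\bar\theta x)&\text{(inner cases)}.\end{cases}
\]
Then $A_{u,\lambda}\in\Hh$. This follows from $\theta^2=1$ in the Galois case, and from $\theta+\bar\theta,\ \theta\bar\theta\in k$ in the inner cases. If $\lambda(x)=0$, then $\lambda^\theta(x)$ is $\lambda(\theta x)$, up to conjugation in the Galois case.

In the inner cases, a \emph{clan} is a partition of $\{1,\dots,n\}$ into pairs and singletons, each singleton carrying a sign. We require as many signs $+$ as signs $-$, and we allow no singleton in the twisted linear case. A complete flag $U_\bullet$ \emph{has clan $\sigma$} if there is a basis $v_1,\dots,v_n$ of $V$ such that:
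\begin{itemize}
\item $U_i=\langle v_1,\dots,v_i\rangle$ for all $i$;
\item $v_j=\theta v_i$ for each pair $i<j$ of $\sigma$;
\item $v_i\in V^\pm$ for each singleton $i$ of sign $\pm$.
\end{itemize}

\begin{lemm}\label{clans}
Clans parametrize the $H$-orbits of complete flags. The element $w$ preserves the pairs of a clan and reverses its signs.
\end{lemm}

\begin{proof}
We construct the basis by induction, for flags in any finite $E$-module. Let $U_1=ku$. If $U_1$ is $\theta$-stable, let $A$ be an $E$-linear projector onto $U_1$. Otherwise, let $j$ be minimal with $\theta u\in U_j$. Choose $\lambda$ vanishing on $U_{j-1}$ with $\lambda(\theta u)=1$, and put $A=A_{u,\lambda}$. This is an $E$-linear projector onto $Eu\subseteq U_j$, and it maps $U_{j-1}$ into $U_1$. In both cases $A$ preserves every $U_i$, and we apply the induction hypothesis to $\ker A$.

Two flags with the same clan are conjugate, since the map between their bases commutes with $\theta$. Conversely, for $i\leq j$, the integer $\dim(U_j+\theta U_i)-j$ counts the pairs $r<s$ with $r\leq i$ and $s>j$. So the orbit determines the pairs, and then the dimensions of the $U_i\cap V^\pm$ determine the signs. Finally, $w$ exchanges $\theta$ and $\bar\theta$, which leaves $U_j+\theta U_i$ unchanged and exchanges $V^+$ and $V^-$.
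\end{proof}

\subsection{Periods of induced representations}

\begin{prop}\label{mackey}
Let $W_0$ be a clean $R[G_{n-c}]$-module, and let $Y$ be a submodule of $\Ii_c\otimes W_0$ for $G_c\times G_{n-c}$. In the inner cases with $c$ odd, $(\Ind Y)^H=0$. Otherwise, $f\mapsto f(1)$ is an isomorphism
\[
(\Ind Y)^H\simeq Y^{H_c\times H_{n-c}},
\]
which carries $w_n$ to $w_c\otimes w_{n-c}$ and $\Gamma_n$ to $\Gamma_c\otimes\Gamma_{n-c}$.
\end{prop}

\begin{proof}
By Mackey's formula, $(\Ind Y)^H=\bigoplus_UY(U)^{H_U}$. Here $U$ runs over representatives of the $H$-orbits of $c$-dimensional subspaces, $H_U$ is the stabilizer, and $Y(U)$ is $Y$ transported to $\GL(U)\times\GL(V/U)$. An element $\phi$ of $Y(U)$ is a $W_0$-valued function on the flags $U_1\subset\dots\subset U_c=U$. Let $\phi$ be $H_U$-invariant.

Suppose first that $U$ is not $\theta$-stable, and fix a flag $U_\bullet$ of $U$. Let $i$ be minimal with $\theta U_i\not\subseteq U$, and take $u\in U_i\smallsetminus U_{i-1}$. Then $\theta u\notin U$. For $\lambda$ vanishing on $U$, put $h=1+A_{u,\lambda}$. It acts by $x\mapsto x+\lambda^\theta(x)u$ on $U$, and by $x\mapsto x+\lambda(x)\theta u$ on $V/U$. It is the identity on $U_{i-1}$, and therefore preserves $U_\bullet$. It is invertible whenever $1+\lambda(\theta u)\neq0$. These elements $h\in H_U$ thus induce on $V/U$ the whole group $Q_L$, where $L$ is spanned by $\theta u$. Since $W_0$ is clean, $\phi(U_\bullet)=0$. Hence $\phi=0$.

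Suppose next that we are in the linear case, that $U$ is stable, and that the eigenspaces of $\theta$ on $V/U$ have dimensions $a\neq b$. As $U$ has a stable complement, $H_U$ contains a copy of $G_a\times G_b$ acting trivially on $U$. So $\phi=0$ by Lemma \ref{shalika}.

The remaining subspaces are those defined over $k_0$ in the Galois case, and the free $E$-submodules in the inner cases. There are none in the inner cases with $c$ odd. Otherwise they form the orbit of $k^c$, whose stabilizer has image $H_c\times H_{n-c}$ in the Levi subgroup. The assertion on $w_n$ is clear, and that on $\Gamma_n$ is Lemma \ref{gammamult}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{families}]
The module $W_0=\pi_0^\vee$ is clean, and $\pi^\vee$ embeds in $\Ii_c\times W_0$. By Proposition \ref{mackey}, it suffices to compare $w_c\otimes w_{n-c}$ and $\Gamma_c\otimes\Gamma_{n-c}$ on $\Ii_c^{H_c}\otimes W_0^{H_{n-c}}$. On the second factor, $w_{n-c}=\Gamma_{n-c}$ by Proposition \ref{cleansign}. On the first factor, $\Gamma_c=(-q^{-1/2})^c$ and $w_c=1$. Indeed, $w_c$ is a scalar matrix in the Galois case, and it fixes every orbit of flags in the twisted linear case, by Lemma \ref{clans}.
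\end{proof}

\begin{coro}\label{reduction}
Let $R$ be an algebraically closed field, and let $\pi=\pi_1\times\pi_0$ be irreducible and distinguished, as in Lemma \ref{factor}. Put $c=c(\pi)$. Then $c$ is even in the inner cases, $\eps(\pi,\psi)=\gamma(\pi_0,\psi)=\pm1$, and
\[
\Hom_H(\pi,R)\simeq\Hom_{H_c}(\pi_1,R)\otimes\Hom_{H_{n-c}}(\pi_0,R),
\]
with $w$ acting as $w_c\otimes\eps(\pi,\psi)$.
\end{coro}

\begin{proof}
Apply Proposition \ref{mackey} to $Y=\pi_1^\vee\otimes\pi_0^\vee$. Lemma \ref{gammamult} gives $\eps(\pi,\psi)=\gamma(\pi_0,\psi)$. By Proposition \ref{cleansign}, this is the scalar by which $w_{n-c}$ acts on the non-zero second factor, so its square is one.
\end{proof}

Together with Theorem \ref{families}, this proves the first assertion and part (1) of Theorem \ref{main}.

\section{The sign of linear periods}\label{linear}

From now on, $R$ is an algebraically closed field of characteristic $\ell$, and $n=2m$. We write $(H,w)$ for the linear model and $(H',w')$ for the twisted linear model. If $\ell\neq2$, we denote by $d_\pm(\pi)$ the dimension of the $(\pm1)$-eigenspace of $w$ on $\Hom_H(\pi,R)$.

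\subsection{Comparison of the two models}

\begin{prop}\label{average}
For every complex class function $f$ on $G$,
\[
\frac1{|H|}\sum_{x\in wH}f(x)=\frac1{|G_m|}\sum_{y\in G_m}f\begin{pmatrix}0&y\\1&0\end{pmatrix}=\frac1{|H'|}\sum_{x\in w'H'}f(x).
\]
\end{prop}

\begin{proof}
We treat both algebras $E$ at once. Let $A$ be the twisted Laurent polynomial ring $E[X^{\pm1}]$, with $Xa=\bar aX$, modulo $X^{2|G|}-1$. Let $C$ and $Z$ be its $k$-subalgebras generated by $X$ and $X^2$. Then $A$ is a cyclic Azumaya algebra of rank $4$ over the finite ring $Z$, so $A\simeq\mathrm{M}_2(Z)$.

Every $A$-module is free over $E$, because $X$ exchanges the two idempotents when $E$ is split. Hence the $\GL_m(E)$-conjugacy classes of semilinear automorphisms of $E^m$ correspond to the $A$-modules of dimension $2m$ over $k$. Centralizers correspond to automorphism groups. By Morita equivalence, these modules are the $Z^2\otimes_ZY$, where $Y$ is a $Z$-module of dimension $m$, and the automorphism groups are preserved. Such a $Y$ is given by a conjugacy class of elements $y\in G_m$.

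As a left $C$-module, $A$ is free of rank two, and is also the sum of two copies of $Z^2$. By Krull--Schmidt, $Z^2\simeq C$. So $X$ acts on $Z^2\otimes_ZY\simeq C\otimes_ZY$ by a conjugate of $\left(\begin{smallmatrix}0&y\\1&0\end{smallmatrix}\right)$. We conclude by summing over classes, weighted by the inverse orders of the centralizers.
\end{proof}

\begin{coro}\label{trace}
Suppose that $\ell=0$ or $\ell\nmid2|H'|$. For every irreducible $\pi$,
\[
d_+(\pi)-d_-(\pi)=\begin{cases}\eps(\pi,\psi)&\text{if $\pi$ is $H'$-distinguished},\\0&\text{otherwise}.\end{cases}
\]
\end{coro}

\begin{proof}
The groups $\langle H,w\rangle$ and $\langle H',w'\rangle$ have order invertible in $R$. Apply Proposition \ref{average} to the Brauer character of $\pi^\vee$, extended by zero (to its character if $\ell=0$). The left side is $d_+(\pi)-d_-(\pi)$, and the right side is the same difference for $w'$. Now use Theorem \ref{main}(1) and Proposition \ref{multone}.
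\end{proof}

\subsection{The case $q\equiv1\bmod\ell$}
Here $\ell$ divides $|H|$, and we replace characters by Hecke modules.

\begin{prop}\label{qone}
Suppose that $\ell$ is odd, $q=1$ in $R$ and $m<\ell$. If $\pi$ is irreducible and $c(\pi)=n$, then $d_+(\pi)-d_-(\pi)=\dim\Hom_{H'}(\pi,R)$.
\end{prop}

\begin{proof}
Let $\mathscr A=\End_G(\Ii_n)$, with its standard generators $T_i$. Since $q=1$ in $R$, it is the group algebra of the symmetric group $\mathfrak S_n$, with $T_i$ corresponding to $s_i=(i,i+1)$. Put $X=\Ind_H^G R$ and $M=X^{B_n}$, and define $X'$ and $M'$ likewise from $H'$. Then $M$ and $M'$ are $\mathscr A$-modules, with bases the characteristic functions $1_\sigma$ of the clans. Let $M^\pm$ be the eigenspaces of $w$ on $M$.

\emph{Step 1: we have $\Hom_H(\pi,R)\simeq\Hom_{\mathscr A}(\pi^{B_n},M)$, compatibly with $w$, and likewise for $H'$.}
Put $\Pi=\pi^{B_n}\otimes_{\mathscr A}\Ii_n$, and let $K$ be the kernel of the natural surjection $\Pi\to\pi$. By the Bruhat decomposition, $\Ii_n^{N_n}=\Ii_n^{B_n}\simeq\mathscr A$. Taking $N_n$-invariants is given by an idempotent, so $\Pi^{N_n}\simeq\pi^{B_n}$ and $K^{N_n}=0$.

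Let $\sigma$ be a composition factor of $K$. It is a subquotient of $\Ii_n$. By James' classification (\cite{James}, recalled in \cite[\S6.3]{KMS}), each member of its cuspidal support is either $\one$ or a representation of some $G_{\ell^a}$ with $a\geq1$. The second type occurs, because $\sigma^{N_n}=0$. As $n<2\ell$, we get $c(\sigma)=n-\ell$, which is odd. By Corollary \ref{reduction}, $\sigma$ embeds neither in $X$ nor in $X'$. Thus $\Hom_G(K,X)=0$, and
\[
\Hom_H(\pi,R)=\Hom_G(\pi,X)=\Hom_G(\Pi,X)=\Hom_{\mathscr A}(\pi^{B_n},M).
\]

\emph{Step 2: the action of $T_i$.}
The operator $T_i+1$ sums a function over the $q+1$ flags which agree with a given flag away from $U_i$. Take a flag with clan $\sigma$ and basis $(v_r)$, and let us find the clans of these $q+1$ flags.

Suppose that $\langle v_i,v_{i+1}\rangle$ is $\theta$-stable. In the twisted linear case, or if $i$ and $i+1$ are singletons of the same sign, all the flags have clan $\sigma$. Otherwise, the two eigenlines give the clans with signs $(+,-)$ and $(-,+)$ at $(i,i+1)$. The other $q-1$ flags have the pair $\{i,i+1\}$.

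Suppose that this plane is not stable. Then $i$ and $i+1$ lie in different parts of $\sigma$, not both singletons. We define an $E$-linear map $A$ from the span of one of these parts to the span of the other, and extend it by zero. Below, $r<s$ and $r'<s'$ denote pairs and $z$ a singleton.
\begin{itemize}
\item If $\{i,i+1\}$ is $\{r,r'\}$ or $\{s,s'\}$, name the pairs so that $s'<s$, respectively $r'<r$, and send $v_r$ to $v_{r'}$.
\item If $\{i,i+1\}$ is $\{r,s'\}$ or $\{r,z\}$, send $v_r$ to $v_{s'}$, respectively to $v_z$.
\item If $\{i,i+1\}=\{s,z\}$, send $v_z$ to an eigenvector of the same sign in $Ev_r$.
\end{itemize}
In each case $A^2=0$, the map $A$ preserves $U_j$ for $j\neq i$, and it is non-zero on $U_{i+1}/U_{i-1}$. So the subgroup $1+kA$ fixes one of the two coordinate flags and permutes the other $q$ flags transitively. Hence one of the clans $\sigma$ and $s_i\sigma$ occurs once, and the other $q$ times.

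Since $q=1$ in $R$, it follows that $T_i1_\sigma=1_{s_i\sigma}$, with two exceptions in the linear case. If $\{i,i+1\}$ is a pair, then $T_i1_\sigma=-1_\sigma$. If $i$ and $i+1$ are singletons of opposite signs, then $T_i1_\sigma=1_{s_i\sigma}+1_{\sigma'}$, where $\sigma'$ has one more pair than $\sigma$.

\emph{Step 3: we have $M^+\simeq M^-\oplus M'$.}
By Step 2, $M'$ is the permutation module on the cosets of $\mathfrak S_2\wr\mathfrak S_m$. Filter $M$ by the number $j$ of pairs. The $j$-th graded piece is induced from $(\mathfrak S_2\wr\mathfrak S_j)\times\mathfrak S_{m-j}\times\mathfrak S_{m-j}$. The inducing character is the sign on each $\mathfrak S_2$, and is trivial on $\mathfrak S_j$ and on the last two factors. The element $w$ acts by exchanging the two sets of signed points. All these subgroups have order prime to $\ell$, so $M^+$, $M^-$ and $M'$ are projective.

It is therefore enough to compare Brauer characters. We use the Frobenius characteristic and plethysm, with $\mathsf h,\mathsf e,\mathsf p$ the complete, elementary and power sum symmetric functions. The difference $M^+-M^-$ corresponds to
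\[
\sum_{j=0}^m\mathsf h_j[\mathsf e_2]\,\big(\mathsf h_2[\mathsf h_{m-j}]-\mathsf e_2[\mathsf h_{m-j}]\big)
=\sum_{j=0}^m\mathsf h_j[\mathsf e_2]\,\mathsf h_{m-j}[\mathsf p_2]
=\mathsf h_m[\mathsf e_2+\mathsf p_2]=\mathsf h_m[\mathsf h_2],
\]
which corresponds to $M'$. Applying $\Hom_{\mathscr A}(\pi^{B_n},-)$ and Step 1 gives the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{main}(2)}
Write $\pi=\pi_1\times\pi_0$ as in Corollary \ref{reduction}. By Proposition \ref{multone}, the periods of $\pi_0$ form a line. This settles the case $c(\pi)=0$. If $\ell=2$, then $\eps=1$ and $w^2=1$, and there is nothing more to prove. Otherwise we must show that $d_+(\pi_1)-d_-(\pi_1)\in\{0,1\}$. So we may assume that $c(\pi)=n<n_0$, in which case $\eps=1$.
\begin{itemize}
\item Suppose that $\ell=0$, or that $q\neq\pm1$ in $R$. In the latter case $e$ is the order of $q$, and $n<n_0$ means that $q^{2i}\neq1$ for $1\leq i\leq m$, so that $\ell\nmid|H'|$. Corollary \ref{trace} applies.
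\item Suppose that $\ell>0$ and $q=1$ in $R$. Then $e=\ell$ and $m<\ell$. Propositions \ref{qone} and \ref{multone} apply.
\item Suppose that $\ell>0$ and $q=-1$ in $R$. Then $e=2$ and $n\leq4$. The irreducible quotients of $\Ii_n$ correspond to the simple modules of its Hecke algebra, and so are counted by the $e$-regular partitions of $n$ \cite{DJ,MS}. There is one for $n=2$, and there are two for $n=4$. Thus $\pi$ is trivial, or $n=4$ and $\pi$ is the representation $D_1$ of Lemma \ref{Done} below. The difference $d_+-d_-$ is respectively $1$ and $0$.\qed
\end{itemize}

\section{Linear periods with the opposite sign}\label{sharp}

We assume that $\ell$ is odd, and, until \S\ref{end}, that $n=2m\geq4$ satisfies $[n]=0$.

Let $\PP$ be the projective space of $V$, which has $[n]$ points modulo $\ell$. Let $\Ss_1$ be the module of functions on $\PP$ with sum zero. Let $\Ss_2$ be the module of functions on the pairs $(x,L)$, where $x$ is a point of a projective line $L$, whose sum vanishes both for fixed $x$ and for fixed $L$. We use the standard bilinear form on each of these function spaces.

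By the kernel intersection theorem \cite[15.19]{JamesBook}, $\Ss_1$ and $\Ss_2$ are James' modules for the partitions $(n-1,1)$ and $(n-2,1,1)$. By his submodule theorem \cite[11.12]{JamesBook}, the representations
\[
D_i=\Ss_i/(\Ss_i\cap\Ss_i^\perp),\qquad i=1,2,
\]
are irreducible. To prove that $c(D_i)=n$, it suffices to find a non-zero $B_n$-invariant linear form on $D_i$.

The group $H$ has three orbits on $\PP$: the projective spaces $\PP^\pm$ of $V^\pm$, and the set of remaining points, which we call \emph{mixed}. A mixed point $x$ has projections $x^\pm\in\PP^\pm$.

\subsection{The partition $(n-1,1)$}

\begin{lemm}\label{Done}
The representation $D_1$ is non-trivial, and $c(D_1)=n$. The pair $(d_+(D_1),d_-(D_1))$ is $(0,1)$ if $[m]\neq0$, and $(1,1)$ if $[m]=0$.
\end{lemm}

\begin{proof}
Linear forms on $D_1$ are functions on $\PP$ with sum zero, modulo constants. There is a non-constant such function which is $B_n$-invariant and supported on the first coordinate line. So $c(D_1)=n$, and $D_1$ is non-trivial, as its dimension exceeds one.

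Let $\phi$ represent an $H$-invariant form. Then $h\phi-\phi$ is constant for each $h\in H$. Each of the two factors of $H$ fixes a point of $\PP$, so $\phi$ is invariant. Normalize it to vanish on mixed points, and let $u_\pm$ be its values on $\PP^\pm$. The only condition is $[m](u_++u_-)=0$, and $w$ exchanges $u_+$ and $u_-$.
\end{proof}

\subsection{The partition $(n-2,1,1)$}

\begin{lemm}\label{Dtwo}
Suppose that $m\geq3$, $[m]=0$ and $q\neq-1$ in $R$. Then $c(D_2)=n$ and $(d_+(D_2),d_-(D_2))=(0,1)$.
\end{lemm}

\begin{proof}
For distinct points $x,y$ on a line $L$, put $\overrightarrow{xy}=1_{(x,L)}-1_{(y,L)}$, and put $\overrightarrow{xx}=0$. The functions with zero sum for each fixed $L$ are spanned by the $\overrightarrow{xy}$. Since the cycles of a complete graph are spanned by triangles, $\Ss_2$ is spanned by the elements
\[
\Delta(x,y,z)=\overrightarrow{xy}+\overrightarrow{yz}+\overrightarrow{zx}.
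\]

\emph{Step 1: construction of linear forms.}
For $f,g\in\Ss_1$, put
\[
(f\wedge g)(x,L)=f(x)\sum_{y\in L}g(y)-g(x)\sum_{y\in L}f(y).
\]
This lies in $\Ss_2$, so pairing with it is a linear form on $D_2$.

Let $x_1,x_2,x_3$ be the first three coordinate points. Choose $B_n$-invariant $f,g\in\Ss_1$ whose restrictions to the plane $x_1x_2x_3$ are the characteristic functions of $x_1$ and of the line $x_1x_2$. This is possible, as the next $B_n$-orbit has $q^3$ points. The pairing of $f\wedge g$ with $\Delta(x_1,x_2,x_3)$ is $q+1\neq0$. Hence $c(D_2)=n$.

Now let $f$ and $g$ be the characteristic functions of $\PP^+$ and $\PP^-$, which lie in $\Ss_1$ because $[m]=0$. Take $x$ mixed and $a\in\PP^+$ with $a\neq x^+$. The pairing of $f\wedge g$ with $\Delta(a,x^+,x)$ is $1$. So $D_2$ has a non-zero period, on which $w$ acts by $-1$.

\emph{Step 2: periods are coboundaries.}
Let $\Lambda$ be a period of $D_2$, and put $\phi=\Lambda\circ\Delta$. This function is alternating and $H$-invariant, vanishes on collinear triples, and satisfies
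\begin{equation}\label{cocycle}
\phi(x,y,z)=\phi(o,x,y)+\phi(o,y,z)+\phi(o,z,x)\qquad(o\in\PP).
\end{equation}
Put $\mu(x,y)=\phi(o,x,y)$, where $o\in\PP^+$ lies outside the projection of $\langle x,y\rangle$ to $V^+$. Such points $o$ exist because $m\geq3$, and the stabilizer of $(x,y)$ in $H$ permutes them transitively. So $\mu$ is well defined, alternating and $H$-invariant. We claim that
\begin{equation}\label{cobound}
\phi(x,y,z)=\mu(x,y)+\mu(y,z)+\mu(z,x).
\end{equation}
By \eqref{cocycle}, this holds when the projection of $\langle x,y,z\rangle$ to $V^+$ has dimension at most two. Both sides satisfy \eqref{cocycle}, and taking $o\in\PP^-$ reduces the general case to this one.

\emph{Step 3: uniqueness.}
Two points in the same $H$-orbit are exchanged by an element of $H$, unless they are mixed with the same projections. In that case they are collinear with $x^+$, and \eqref{cobound} gives $\mu(x,y)=\mu(x^+,y)-\mu(x^+,x)=0$. So $\mu$ vanishes on all pairs of points from the same orbit.

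We may subtract from $\mu(x,y)$ a term $\nu(y)-\nu(x)$, with $\nu$ invariant under $H$, without changing \eqref{cobound}. We thus arrange that $\mu(a,x)=0$ whenever $x$ is mixed, $a\in\PP^\pm$ and $a\neq x^\pm$. Put $u_\pm=\mu(x^\pm,x)$. Since $x^+,x^-,x$ are collinear, $\mu(a,b)=u_+-u_-$ for $a\in\PP^+$ and $b\in\PP^-$. So $\Lambda$ is determined by $(u_+,u_-)$.

For each point $y$, the element
\[
\sum_z\overrightarrow{yz}=\sum_{L\ni y}\Big((q+1)1_{(y,L)}-\sum_{z\in L}1_{(z,L)}\Big)
\]
is orthogonal to $\Ss_2$. As $[n]=0$, it follows that $\sum_z\Delta(x,y,z)\in\Ss_2\cap\Ss_2^\perp$, so $\sum_z\phi(x,y,z)=0$. By \eqref{cobound}, the sum $\sum_z\mu(y,z)$ is therefore independent of $y$. For $y\in\PP^+$ it is $(q^m-1)u_++[m](u_+-u_-)=0$. For $y$ mixed it is $-u_+-u_-$. Hence $u_-=-u_+$, and the space of periods has dimension at most one.
\end{proof}

\subsection{Proof of Theorem \ref{main}(3)}\label{end}
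Write $n_0=2m_0$. If $e$ is even, then $[n_0]=0$ and $[m_0]\neq0$, and we let $\pi_1$ be the representation $D_1$ of $G_{n_0}$. If $e$ is odd, then $m_0=e\geq3$ and $q\neq-1$ in $R$, and we let $\pi_1=D_2$. By Lemmas \ref{Done} and \ref{Dtwo}, $c(\pi_1)=n_0$, the periods of $\pi_1$ form a line, and $w$ acts on it by $-1$.

Let $n=n_0+2j$. A cuspidal complex representation of $G_2$ with Green parameter of order $q+1$ has trivial central character, and restricts to the regular representation of $\diag(k^\times,1)$. It is therefore $H_2$-distinguished, and so is its reduction $\rho$ modulo $\ell$, which is cuspidal. The product $\rho\times\dots\times\rho$ of $j$ copies is $H_{2j}$-distinguished, by the term of the identity double coset in Mackey's formula. Hence so is one of its composition factors $\pi_0$. If $j>0$, the Jacquet module of $\pi_0$ of type $(1,2j-1)$ vanishes, so $\pi_0$ is clean.

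By Lemma \ref{factor}, $\pi=\pi_1\times\pi_0$ is irreducible with $c(\pi)=n_0$. By Propositions \ref{mackey} and \ref{multone}, its periods form a line. By Corollary \ref{reduction}, $w$ acts on this line by $-\eps(\pi,\psi)$.\qed

\appendix
\section{Multiplicity one}

We use two published theorems on complex representations of $\GL_{2m}(\mathbb{F}_q)$: the representation $\Ind_{H'}^G\mathbb{C}$ is multiplicity free \cite{ILS,BT}, and so is $\Ind_S^G\psi_S$ \cite{Nien}. We pass to $R$ by the Gelfand--Kazhdan argument, in the form due to Prasad which is also used in \cite[Appendix A]{KMS}.

\begin{prop}\label{multone}
Let $R$ be an algebraically closed field and $\pi$ an irreducible representation of $G_{2m}$. Then $\dim\Hom_{H'}(\pi,R)\leq1$. If $c(\pi)=0$, then also $\dim\Hom_H(\pi,R)\leq1$.
\end{prop}

\begin{proof}
Put $W=\pi^\vee$. By Lemma \ref{shalika}, it suffices to prove that $\dim W^{J,\chi}\leq1$ for $(J,\chi)=(H',1)$ and $(S,\psi_S)$. In both cases there is an anti-involution $\tau$ of $G$ which preserves $(J,\chi)$ and every conjugacy class. For $H'$, take the adjoint with respect to the form $\tr_{E/k}(\sum x_iy_i)$. For $S$, take transposition followed by conjugation by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

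View $\chi$ as $\mu_p$-valued, and let $\mathfrak e\in\mathbb{C}[J]$ be its idempotent. By multiplicity one over $\mathbb{C}$, the algebra $\mathfrak e\mathbb{C}[G]\mathfrak e$ is $\mathfrak e$ times the centre of $\mathbb{C}[G]$. So $\tau$ fixes it pointwise. Hence, for each $g\in G$, there are $j,j'\in J$ such that either $g=jgj'$ and $\chi(jj')\neq1$, or $\tau(g)=jgj'$ and $\chi(jj')=1$. It follows that any function $f:G\to R$ with $f(jgj')=\chi(jj')f(g)$ satisfies $f\circ\tau=f$.

By Brauer characters, $W$ has a non-degenerate bilinear form with $\langle gv,v'\rangle=\langle v,\tau(g)v'\rangle$. For $v,v'\in W^{J,\chi}$, apply the above to $f(g)=\langle gv,v'\rangle$. We obtain $\langle xv,v'\rangle=\langle v,xv'\rangle$ for all $x\in R[G]$. If $v$ and $v'$ were independent, Burnside's theorem would give an $x$ with $xv=0$ and $xv'$ arbitrary. This would force $v=0$, a contradiction.
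\end{proof}

\end{document}
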